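\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\UP}{\mathrm{UP}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\List}{\mathrm{List}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\hCON}{\mathsf{CON}}
\newcommand{\hCONN}{\mathsf{CON}^{\mathsf{N}}}
\newcommand{\hSAT}{\mathsf{SAT}}
\newcommand{\hTFNP}{\mathsf{TFNP}}
\newcommand{\hDisjNP}{\mathsf{DisjNP}}
\newcommand{\hDisjCoNP}{\mathsf{DisjCoNP}}
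\newcommand{\hUP}{\mathsf{UP}}
\newcommand{\hNPcoNP}{\mathsf{NP}\cap\mathsf{coNP}}
\newcommand{\AVG}{\mathsf{AVG}}
\newcommand{\HIT}{\mathsf{HIT}}
\newcommand{\NAVG}{\mathsf{NAVG}}
\newcommand{\USAT}{\mathsf{USAT}}

\title{Average-Case Hardness Connects the Conjectures about\\Incompleteness in the Finite Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Pudl\'ak's conjectures about incompleteness in the finite domain \cite{pud17} form two branches. The first of the following conjectures lies in one branch, and the other two lie in the other:
\begin{itemize}
\item $\hCON$: There is no P-optimal proof system for TAUT.
\item $\hSAT$: There is no P-optimal proof system for SAT.
\item $\hTFNP$: There is no complete total NP search problem.
\end{itemize}
Oracles by Khaniki \cite{kha22} and Dose \cite{dos20} refute every implication between the branches. We show that standard hardness assumptions connect them. If NP is hard on average and E requires nondeterministic circuits of exponential size, then $\hCON\Rightarrow\hSAT$, and in fact $\hSAT\Leftrightarrow\hCON\vee\hTFNP$. So each of Pudl\'ak's eight conjectures implies $\hSAT$, including the three that Dose separated from it.

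Under worst-case assumptions, all remaining implications between the branches fail relative to tally oracles, which preserve hardness against circuits. Finally, if NP is hard on average for co-nondeterministic circuits, then relative to almost every tally oracle there are neither complete disjoint NP-pairs nor complete disjoint coNP-pairs.
\end{abstract}

\section{Introduction}

Pudl\'ak \cite{pud17} studies the thesis that no single theory is strong enough to prove all true finite statements of a given kind efficiently. He makes the thesis precise in several ways and obtains the following conjectures.
\begin{itemize}
\item $\hCON$ (resp., $\hCONN$): The set TAUT of propositional tautologies has no P-optimal (resp., optimal) proof system.
\item $\hSAT$: The set SAT of satisfiable formulas has no P-optimal proof system.
\item $\hTFNP$: No total NP search problem is complete.
\item $\hDisjNP$ (resp., $\hDisjCoNP$): No disjoint NP-pair (resp., coNP-pair) is complete.
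\item $\hUP$ (resp., $\hNPcoNP$): No set is complete for $\UP$ (resp., $\NP\cap\coNP$).
\end{itemize}
Completeness always refers to polynomial-time many-one reductions. Figure~\ref{fig} shows the known implications. We call $\hDisjNP$, $\hCONN$, $\hUP$, and $\hCON$ the \emph{left branch}, and $\hDisjCoNP$, $\hTFNP$, and $\hSAT$ the \emph{right branch}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\node (dnp) at (0,3.9) {$\hDisjNP$};
\node (conn) at (0,2.6) {$\hCONN$};
\node (up) at (2,2.6) {$\hUP$};
\node (con) at (0,1.3) {$\hCON$};
\node (dco) at (7,3.9) {$\hDisjCoNP$};
\node (tf) at (7,2.6) {$\hTFNP$};
\node (sat) at (7,1.3) {$\hSAT$};
\node (or) at (3.5,0) {$\hCON\vee\hSAT$};
\node (cap) at (-0.5,0) {$\hNPcoNP$};
\draw[->] (dnp)--(conn);
\draw[->] (conn)--(con);
\draw[->] (up)--(con);
\draw[->] (dco)--(tf);
\draw[->] (tf)--(sat);
\draw[->] (con)--(or);
\draw[->] (sat)--(or);
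\draw[->] (cap)--(or);
\draw[->,very thick] (con)--node[above]{\small Theorem~\ref{thm:main}}(sat);
\end{tikzpicture}
\caption{\label{fig}Thin arrows are implications that hold relative to every oracle \cite{raz94,kmt03,bkm09,pud17}. The thick arrow is proved here under hardness assumptions.}
\end{figure}

The conjectures $\hCON$ and $\hSAT$ go back to Kraj\'{\i}\v{c}ek and Pudl\'ak \cite{kp89}. They have a direct algorithmic meaning. Call a decision algorithm for SAT \emph{optimal on} a set $S$ if no other decision algorithm for SAT is superpolynomially faster on an infinite subset of $S$. Then $\hSAT$ says that no algorithm is optimal on the satisfiable formulas, and $\hCON$ says the same about the unsatisfiable ones \cite{kp89,sad99,mes99}. Moreover, $\hCON$ is equivalent to the statement that no theory has polynomial-time constructible proofs for the finite consistency of every consistent theory \cite{kp89}.

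Pudl\'ak asks for further implications, for a general conjecture behind both branches, and for oracles that separate the conjectures. Most progress has concerned the last question. Khaniki \cite{kha22} constructs oracles for $\hDisjCoNP\wedge\neg\hCON$ and for $\hCONN\wedge\neg\hSAT$. Dose \cite{dos20} strengthens the second to
\[
\hDisjNP\;\wedge\;\hUP\;\wedge\;(\hNPcoNP)\;\wedge\;\neg\hSAT .
\]
Hence no implication between the branches holds relative to all oracles. Dingel, Egidy, and Gla{\ss}er \cite{deg24} give further separations and an overview. On the positive side, Khaniki shows that $\hCON\vee\hSAT$ is equivalent to Pudl\'ak's reflection conjecture $\mathsf{RFN}_1$. Egidy, Gla{\ss}er, and Herold \cite{egh23} show that if \emph{both} SAT and TAUT have P-optimal proof systems, then so do all non-empty sets in the Boolean hierarchy.

Egidy \cite{egi26}, building on Cook and Kraj\'{\i}\v{c}ek \cite{ck07}, constructs a tally oracle relative to which all non-empty sets in PSPACE have P-optimal proof systems. All eight conjectures fail relative to it. Since tally oracles do not help circuits, the conjectures themselves cannot be derived from hardness against circuits by an argument that tolerates a tally oracle. This leaves open whether such hardness yields new implications \emph{between} them.

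\paragraph*{Our Contribution}
We prove three results. The assumptions are stated precisely in Section~\ref{sec:prelim}.
\begin{enumerate}
\item \emph{The branches are connected (Theorem~\ref{thm:main}).} Assume that NP is hard on average and that E requires nondeterministic circuits of exponential size. If SAT has a P-optimal proof system, then so does TAUT, and so does every non-empty set in $\Pi_2^{\mathrm p}$. It follows that
\[
\hSAT\;\Leftrightarrow\;\hCON\vee\hTFNP .
\]
Thus $\hSAT$ is exactly the disjunction of Pudl\'ak's two main conjectures, and the three implications refuted by Dose's oracle are true. No oracle occurs in this result.

\item \emph{There is no further connection of this kind (Theorem~\ref{thm:sep}).} Under worst-case assumptions, there is a tally oracle relative to which the whole left branch holds and $\hTFNP$ fails. There is another relative to which the whole right branch holds and $\hCON$ fails. Together with the first result, this determines which implications between the branches hold relative to all tally oracles.

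\item \emph{One assumption supports both branches (Theorem~\ref{thm:random}).} If NP is hard on average for co-nondeterministic circuits, then $\hDisjNP$ and $\hDisjCoNP$ hold relative to almost every tally oracle. Such an oracle merely gives all machines the same sequence of coin tosses. By Egidy's oracle, ``almost every'' cannot be replaced by ``every''.
\end{enumerate}
All three results are conditional, and none proves an unrelativized conjecture of Figure~\ref{fig} outright. The proof of the first relativizes. It therefore shows that the oracles of Khaniki and Dose for $\hCON\wedge\neg\hSAT$ necessarily violate one of its two assumptions.

The first result rests on a randomized map from arbitrary formulas to instances of SAT. Tautologies are always mapped to satisfiable instances. Other formulas may be mapped to satisfiable instances with overwhelming probability too, but no small circuit finds proofs for half of these. So an efficient prover for SAT that succeeds on the random instances certifies that the original formula is a tautology.

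The map uses the shifts of Lautemann \cite{lau83}, derandomized as in the construction of hard total search problems by Hub\'a\v{c}ek, Naor, and Yogev \cite{hny17}. It also uses a zero-error list-decodable code in the sense of Elias \cite{eli88}. A related interplay between hard tautologies and cryptographic hardness occurs in the work of Ilango \cite{ila25} on zero knowledge.

\paragraph*{Open Questions}
\begin{enumerate}
\item Can an arbitrary one-way function replace the average-case assumption in Theorem~\ref{thm:main}?
\item Do $\hUP$ and $\hNPcoNP$ hold relative to almost every tally oracle under a standard assumption?
\item Do hardness assumptions yield $\hTFNP\Rightarrow\hDisjCoNP$?
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

Let $\Sigma=\{0,1\}$ and $[m]=\{0,\dots,m-1\}$. We write $\oplus$ for bitwise exclusive or, $\pair{\cdot}$ for a standard encoding of tuples, and $L(x)$ for the characteristic function of $L$. The size of a circuit counts all gates, including the inputs. A nondeterministic circuit accepts $x$ if it outputs $1$ for some values of its auxiliary inputs.

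We fix standard enumerations $M_1,M_2,\dots$ of the clocked nondeterministic polynomial-time oracle machines and $F_1,F_2,\dots$ of the clocked polynomial-time oracle transducers. On input $x$, the machines $M_i$ and $F_i$ stop within $|x|^i+i$ steps, and a universal machine simulates them with polynomial overhead.

A disjoint pair $(A_0,A_1)$ reduces to a disjoint pair $(C_0,C_1)$ if some $f\in\FP$ satisfies $f(A_0)\subseteq C_0$ and $f(A_1)\subseteq C_1$. A pair is \emph{hard for} $\NP\cap\coNP$ if $(A,\overline A)$ reduces to it for every $A\in\NP\cap\coNP$. A problem in TFNP is a polynomial-time relation in which every instance has a solution and solutions have polynomial length. A reduction between such problems consists of $f,g\in\FP$ such that $g(x,y)$ solves $x$ whenever $y$ solves $f(x)$.

\begin{definition}[\cite{cr79,kp89}]
A \emph{proof system} for $A$ is a function $h\in\FP$ with range $A$. It is \emph{P-optimal} if for every proof system $f$ for $A$ there is $\pi\in\FP$ with $h\circ\pi=f$. It is \emph{optimal} if this holds with polynomially length-bounded functions $\pi$ that need not be efficiently computable.
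\end{definition}

\begin{proposition}[\cite{kmt03}]\label{prop:kmt}
If $A$ has a P-optimal proof system and the non-empty set $B$ is polynomial-time many-one reducible to $A$, then $B$ has a P-optimal proof system.
\end{proposition}

\begin{lemma}\label{lem:into}
Let $h$ be a P-optimal proof system for $A$, and let $f\in\FP$ have all its values in $A$. Then $h\circ\pi=f$ for some $\pi\in\FP$.
\end{lemma}
\begin{proof}
Apply P-optimality to the proof system that maps $1z$ to $f(z)$, maps $0z$ to $h(z)$, and agrees with $h$ on the empty word.
\end{proof}

We now state the assumptions. Call $L$ \emph{hard on average} if there is a computable, nondecreasing, unbounded function $g$ such that, for all large $n$, no circuit of size $n^{g(n)}$ decides $L$ correctly on a fraction $1/2+n^{-g(n)}$ of $\Sigma^n$. By the Goldreich--Levin theorem \cite{gl89}, a one-way permutation with a security bound of this form against circuits yields such a set in NP. We need only the first of the following hypotheses, which is weaker.

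\begin{definition}\label{def:hyp}\
\begin{description}
\item[$\AVG$:] There are $L\in\NP$, $d\in\N$, and a computable nondecreasing function $\nu\ge2$ such that the following holds for all $c\ge1$ and $n\ge\nu(c)$. The set $L$ has at least $2^n/n^d$ words of length $n$. But every circuit with $n$ inputs and size at most $n^c$ that accepts only words of $L$ accepts fewer than $2^n/n^c$ words.
\item[$\HIT$:] On input $0^s$ one can compute in polynomial time a non-empty list $H_s\subseteq\Sigma^s$ with the following property. Every nondeterministic circuit of size at most $s$ that accepts at least a fraction $1/s$ of its inputs accepts a prefix of some word in $H_s$.
\item[$\NAVG$:] There are $L\in\NP$ and $\gamma>0$ such that, for every $c$ and all large $n$, every nondeterministic circuit of size at most $n^c$ differs from $\overline L$ on at least $\gamma2^n$ words of length $n$.
\item[$\USAT$:] No set in $\UP$ contains all formulas with exactly one satisfying assignment and no unsatisfiable formula.
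\end{description}
\end{definition}

\begin{proposition}\label{prop:hyp}\
\begin{enumerate}
\item If some $L\in\NP$ is hard on average, then $\AVG$ holds.
\item \textup{(\cite{su05,su06})} If for some $\delta>0$ a set in $\mathrm E=\mathrm{DTIME}(2^{O(n)})$ requires nondeterministic circuits of size $2^{\delta n}$ for all large $n$, then $\HIT$ holds.
\end{enumerate}
\end{proposition}
\begin{proof}
For 1, put $\eta=n^{-g(n)}$. The two constant circuits show that, for large $n$, the density of $L$ in $\Sigma^n$ is within $\eta$ of $1/2$. Suppose a circuit of size at most $n^{g(n)}$ accepts a fraction $\alpha$ of $\Sigma^n$ and only words of $L$. It is correct on a fraction greater than $1/2-\eta+\alpha$, so $\alpha<2\eta$. It suffices to choose $\nu(c)$ above a fixed threshold and such that $g(\nu(c))\ge c+1$.

For 2, the cited papers give a generator with seed length $O(\log s)$ and running time polynomial in $s$ that fools nondeterministic circuits of size $s$ with error less than $1/s$. Let $H_s$ list its outputs.
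\end{proof}

Rudich \cite{rud97} conjectures that there are \emph{super-bits}. These are generators $G\colon\Sigma^n\to\Sigma^{n+1}$ such that no small nondeterministic circuit accepts uniform words noticeably more often than outputs of $G$. A polynomial-time super-bit that is secure at all large lengths and has collision probability $O(2^{-n})$, for example an injective one, implies $\NAVG$. Indeed, let $L$ be its range. A circuit that differs from $\overline L$ on at most a fraction $\gamma$ accepts a uniform word with probability at least $1/2-\gamma$. By the Cauchy--Schwarz inequality, it accepts an output of $G$ with probability $O(\sqrt\gamma)$.

By \cite{vv86}, $\USAT$ holds unless $\NP\subseteq\mathrm{RP}^{\UP}$. We use it only for the conjecture $\hUP$ in Section~\ref{sec:sep}. There we also assume $\coNP\not\subseteq\NP/\poly$, which holds unless the polynomial hierarchy collapses \cite{yap83}.

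Relative to an oracle, all machines, reductions, proof systems, and circuits may query the oracle, and SAT and TAUT are replaced by complete sets for the relativized classes. An oracle gate contributes its fan-in to the size of a circuit.

A \emph{tally set} is a set $T\subseteq\{0\}^*$. We identify it with the bit sequence $T(0^0)T(0^1)T(0^2)\cdots$. A computation with at most $t$ steps depends only on the first $t$ bits. Hence the ordinary sets SAT and TAUT remain complete relative to $T$. Moreover, each oracle gate for $T$ is a constant or a NOR of its inputs. Therefore $\AVG$, $\HIT$, and $\NAVG$, if true, hold relative to every tally set.

\section{Connecting the Branches}\label{sec:main}

\begin{theorem}\label{thm:main}
Assume $\AVG$ and $\HIT$. Then the following statements are equivalent.
\begin{enumerate}
\item SAT has a P-optimal proof system.
\item Every non-empty set in $\Pi_2^{\mathrm p}$ has a P-optimal proof system.
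\item TAUT has a P-optimal proof system and TFNP has a complete problem.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Assume $\AVG$ and $\HIT$. Then the following statements hold.
\begin{itemize}
\item $\hSAT$, $\hCON\vee\hTFNP$, and $\mathsf{RFN}_1$ are equivalent.
\item Each of $\hCON$, $\hCONN$, $\hDisjNP$, $\hUP$, and $\hNPcoNP$ implies $\hSAT$.
\item If some algorithm for SAT is optimal on the satisfiable formulas, then some algorithm for SAT is optimal on all formulas.
\end{itemize}
\end{corollary}
The first two items follow from the theorem, Figure~\ref{fig}, and Khaniki's characterization of $\mathsf{RFN}_1$. For the third, the theorem and \cite{kp89,sad99} provide an algorithm that is optimal on the unsatisfiable formulas, and we run the two algorithms in parallel.

The proof of the theorem needs a code that can be decoded when the receiver learns, for each position, only one symbol that was \emph{not} sent.

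\begin{lemma}\label{lem:code}
For all $v,m\ge1$ there are $k\ge1$ and a map $E\colon\Sigma^v\to[m]^k$ with the following property. The number $k$ is bounded by a polynomial in $v+m$, and in time polynomial in $v+m$ one can compute $k$ and, for any given $s\in[m]^k$, all elements of
\[
\List(s)=\{a\in\Sigma^v\mid E(a)_i\ne s_i\text{ for all }i\}.
\]
\end{lemma}
\begin{proof}
Let $\ell=4m^2$ and let $p$ be the least prime greater than $v\ell^2$. Identify $\mathbb F_p$ with $[p]$. For a word $u$, let $P_u$ be the polynomial over $\mathbb F_p$ whose coefficients are the bits of $u$. The positions of the code are the tuples $(j,\xi,\alpha,\beta)$ with $1\le j\le v$ and $\xi,\alpha,\beta\in\mathbb F_p$. So $k=vp^3$. If $u$ is the prefix of $a$ of length $j$, put
\begin{equation}\label{eq:code}
E(a)_{(j,\xi,\alpha,\beta)}=\big((\alpha P_u(\xi)+\beta)\bmod p\big)\bmod m .
\end{equation}

Fix $s$. Say that $u\in\Sigma^j$ \emph{survives} if the right-hand side of (\ref{eq:code}) differs from $s_{(j,\xi,\alpha,\beta)}$ for all $\xi,\alpha,\beta$. We show that fewer than $\ell$ words of each length $j$ survive.

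Take any $\ell$ distinct words of length $j$. Two of their polynomials agree on fewer than $v$ points. Since $p>v\ell^2$, there is a point $\xi$ at which all $\ell$ polynomials have distinct values. For uniform $\alpha$ and $\beta$, the $\ell$ values in (\ref{eq:code}) are then pairwise independent. Each equals a given symbol with probability at least $\lfloor p/m\rfloor/p\ge1/(2m)$. By Chebyshev's inequality, that symbol is missed by all $\ell$ values with probability at most $2m/\ell=1/(2m)$. So for some $\alpha$ and $\beta$ all $m$ symbols occur. In particular $s_{(j,\xi,\alpha,\beta)}$ occurs, and one of the $\ell$ words does not survive.

A word of length $v$ belongs to $\List(s)$ exactly if all its non-empty prefixes survive. We can thus compute $\List(s)$ by extending prefixes one bit at a time and discarding those that do not survive. At most $2\ell$ candidates are examined at each length.
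\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the two implications that need no assumption. Statement 2 implies 3, because SAT and TAUT are in $\Pi_2^{\mathrm p}$ and a P-optimal proof system for SAT yields a complete problem for TFNP \cite{bkm09,pud17}.

Assume 3 and fix a complete problem for TFNP. Let $V$ consist of all $\pair{\varphi,u,C}$ such that the circuit $C$ maps every solution of the instance $u$ to a satisfying assignment of $\varphi$. Then $V$ is a non-empty set in coNP, so it has a P-optimal proof system by Proposition~\ref{prop:kmt}. Let $g$ compute the first component of the output of this system. All values of $g$ are satisfiable, since every $u$ has a solution.

Let $f$ be any proof system for SAT. Finding a satisfying assignment of $f(z)$, given $z$, is a problem in TFNP. Its reduction to the complete problem gives a polynomial-time map $z\mapsto\pair{f(z),u_z,C_z}$ into $V$. By Lemma~\ref{lem:into}, $g\circ\pi=f$ for some $\pi\in\FP$. Hence $g$ has range SAT and is P-optimal. This proves 1.

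It remains to show that 1 implies 2. Let $A\in\Pi_2^{\mathrm p}$ be non-empty. Choose $K\in\NP$ and a positive polynomial $v$ such that
\[
x\in A\quad\Leftrightarrow\quad\pair{x,a}\in K\text{ for all }a\in\Sigma^{v(|x|)} .
\]
Let $L$, $d$, and $\nu$ be given by $\AVG$.

\paragraph*{Preview of the construction}
We let a word $y$ act as a hidden challenge $a$. Every $y$ can be opened, by an NP-witness, to a short list of challenges. For every $a$ there are words $y$ all of whose openings contain $a$, and a small circuit cannot avoid these words. The statement that $y$ has an opening whose challenges are all met is in NP. If $x\in A$, then it is true for every $y$, and P-optimality supplies a circuit that proves it for every $y$. We use this circuit as a proof for $x\in A$.

\begin{claim}\label{cl:shift}
On input $0^n$ one can compute in polynomial time a non-empty list $r_0,\dots,r_{m-1}\in\Sigma^n$ such that, if $n\ge\nu(1)$, then for every $w\in\Sigma^n$ there is $j\in[m]$ with $w\oplus r_j\in L$.
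\end{claim}
\begin{proof}
For each $w$, the set $\{r\in\Sigma^n\mid w\oplus r\in L\}$ has density at least $n^{-d}$. It has a nondeterministic circuit whose size is bounded by a polynomial in $n$ that does not depend on $w$. Take the prefixes of length $n$ of the words in $H_{q(n)}$, for a sufficiently large polynomial $q$.
\end{proof}

Given $x$ and $n$, let $m$ be as in Claim~\ref{cl:shift}, and let $k$, $E$, and $\List$ be given by Lemma~\ref{lem:code} for $v(|x|)$ and $m$. Define $W$ as the set of all $\pair{x,0^n,y}$, where $y=y_1\cdots y_k$ with $y_i\in\Sigma^n$, for which some $s\in[m]^k$ satisfies the following requirements.
\begin{itemize}
\item[W1] $y_i\oplus r_{s_i}\in L$ for all $i$.\\
(meaning: $s$ is an opening of $y$.)
\item[W2] $\pair{x,a}\in K$ for all $a\in\List(s)$.\\
(meaning: the opened list contains no counterexample to $x\in A$.)
\end{itemize}
Since $\List(s)$ can be computed in polynomial time, $W\in\NP$.

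\begin{claim}\label{cl:complete}
If $x\in A$ and $n\ge\nu(1)$, then $\pair{x,0^n,y}\in W$ for all $y\in\Sigma^{kn}$.
\end{claim}
\begin{proof}
By Claim~\ref{cl:shift}, some $s$ satisfies W1. As $x\in A$, every $s$ satisfies W2.
\end{proof}

\begin{claim}\label{cl:sound}
There is a constant $\kappa\in\N$ with the following property. Let $x\notin A$ and $n\ge2$. Let $D$ be a circuit of size $t$ that accepts at least half of all $y\in\Sigma^{kn}$, and only those $y$ with $\pair{x,0^n,y}\in W$. Then some circuit with $n$ inputs and size at most $t^\kappa$ accepts at least $2^n/t^\kappa$ words, all of which are in $L$.
\end{claim}
\begin{proof}
Fix $a\in\Sigma^{v(|x|)}$ with $\pair{x,a}\notin K$ and let $e=E(a)$. We first observe:
\begin{equation}\label{eq:trap}
\text{If $y_i\oplus r_{e_i}\notin L$ for all $i$, then $D$ rejects $y$.}
\end{equation}
Indeed, for such $y$ every $s$ that satisfies W1 differs from $e$ in all positions. So $a\in\List(s)$, and W2 fails.

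Let $\varepsilon=1/(8k)$. Let $p(y_1,\dots,y_i)$ be the probability that $D$ accepts when its first $i$ words are as given and the others are uniform. Call $(y_1,\dots,y_i)$ \emph{admissible} if
\[
y_j\oplus r_{e_j}\notin L\ \text{ for all }j\le i
\qquad\text{and}\qquad
p(y_1,\dots,y_i)\ge\tfrac12-3i\varepsilon .
\]
The empty sequence is admissible. By (\ref{eq:trap}) and $1/2-3k\varepsilon>0$, no sequence of length $k$ is admissible. Choose an admissible sequence $(y_1,\dots,y_{i-1})$ of maximal length, so $i\le k$. Put
\[
\theta=\tfrac12-3(i-1)\varepsilon
\qquad\text{and}\qquad
q(w)=p(y_1,\dots,y_{i-1},w)\quad\text{for }w\in\Sigma^n .
\]
The average of $q$ is at least $\theta$. Hence $q(w)\ge\theta-\varepsilon$ for at least a fraction $\varepsilon$ of all $w$. On the other hand, maximality shows that $q(w)\ge\theta-3\varepsilon$ implies $w\oplus r_{e_i}\in L$.

Sample $O(nk^2)$ independent values of $(y_{i+1},\dots,y_k)$. Let $\tilde q(w)$ be the fraction of the samples for which $D$ accepts $y_1\cdots y_{i-1}wy_{i+1}\cdots y_k$. By Hoeffding's inequality and a union bound over $w$, the samples can be fixed such that $|\tilde q(w)-q(w)|\le\varepsilon$ for all $w\in\Sigma^n$.

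Consider the circuit that accepts $u\in\Sigma^n$ if $\tilde q(u\oplus r_{e_i})\ge\theta-2\varepsilon$. It accepts at least a fraction $\varepsilon$ of all words, and only words of $L$. It consists of $O(nk^2)$ copies of $D$ and a counter. Since $t\ge kn\ge2$, both its size and $1/\varepsilon$ are at most $t^\kappa$ for a suitable constant $\kappa$.
\end{proof}

\paragraph*{The proof system}
By Claim~\ref{cl:complete}, $W$ is non-empty. By statement 1 and Proposition~\ref{prop:kmt}, it has a P-optimal proof system $h$.

Let $R$ be a circuit with $kn$ inputs and several outputs. We read an output $z10^j$ as the word $z$ and an all-zero output as the empty word, so that $R$ can produce words of varying length. From $x$, $0^n$, and $R$ we construct in polynomial time a circuit $D_{x,n,R}$ that accepts $y$ if and only if
\[
h(R(y))=\pair{x,0^n,y}.
\]
Let $t$ be its size. We call $\pair{x,0^n,0^c,0^u,R}$ a \emph{certificate for} $x$ if the following requirements hold.
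\begin{itemize}
\item[C1] $c\ge1$, a fixed machine for $\nu$ computes $\nu(c)$ within $u$ steps, and $n\ge\nu(c)$.
\item[C2] $t^\kappa\le n^c$.\\
(meaning of C1 and C2: the circuit is small enough for $\AVG$ to apply.)
\item[C3] $D_{x,n,R}$ accepts the prefix of length $kn$ of every word in $H_{t+1}$.\\
(meaning: $R$ finds $h$-proofs for all test inputs.)
\end{itemize}
These requirements can be checked in polynomial time. Let $g\in\FP$ map each certificate for $x$ to $x$, and all other words to a fixed element of $A$.

\begin{claim}\label{cl:range}
All values of $g$ are in $A$.
\end{claim}
\begin{proof}
Suppose that some $x\notin A$ has a certificate, and let $D=D_{x,n,R}$. The negation of $D$ has size $t+1$. By C3 and $\HIT$, it accepts less than a fraction $1/(t+1)$ of its inputs. So $D$ accepts at least half of all $y$. As the range of $h$ is $W$, it accepts $y$ only if $\pair{x,0^n,y}\in W$. By Claim~\ref{cl:sound} and C2, a circuit of size at most $n^c$ accepts at least $2^n/n^c$ words of length $n$, all in $L$. By C1, this contradicts $\AVG$.
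\end{proof}

\begin{claim}\label{cl:sim}
For every proof system $f$ for $A$ there is $\sigma\in\FP$ with $g\circ\sigma=f$.
\end{claim}
\begin{proof}
Define $f'(\pair{z,0^n,y})=\pair{f(z),0^n,y}$ whenever $n\ge\nu(1)$ and $y$ has the length $kn$ that belongs to $f(z)$ and $n$. Let $f'$ map all other words to a fixed element of $W$. By Claim~\ref{cl:complete}, all values of $f'$ are in $W$. Lemma~\ref{lem:into} gives $\pi\in\FP$ with $h\circ\pi=f'$.

For $n\ge\max(|z|,\nu(1))$ we can construct, in time polynomial in $n$, a circuit $R_{z,n}$ that computes $y\mapsto\pi(\pair{z,0^n,y})$. The circuit $D_{f(z),n,R_{z,n}}$ accepts every input, so C3 holds. Its size is bounded by a polynomial in $n$. As $n\ge2$, there is a constant $c\ge1$ such that C2 holds for all these $z$ and $n$.

Let $u$ be the time needed to compute $\nu(c)$, which is again a constant. On input $z$, the function $\sigma$ puts $n=\max(|z|,\nu(c))$ and outputs $\pair{f(z),0^n,0^c,0^u,R_{z,n}}$. This is a certificate for $f(z)$.
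\end{proof}

The non-empty decidable set $A$ has some proof system. So Claims~\ref{cl:range} and~\ref{cl:sim} show that $g$ has range $A$ and is P-optimal. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Tally Oracles against the Remaining Implications}\label{sec:sep}

\begin{theorem}\label{thm:sep}\
\begin{enumerate}
\item Assume $\coNP\not\subseteq\NP/\poly$. Then there is a tally set $T_1$ relative to which no disjoint NP-pair is hard for $\NP\cap\coNP$, and TFNP has a complete problem. If $\USAT$ also holds, then $T_1$ can be chosen such that, in addition, $\UP$ has no complete set relative to $T_1$.
\item Assume $\NP\ne\coNP$. Then there is a tally set $T_2$ relative to which no disjoint coNP-pair is hard for $\NP\cap\coNP$, and TAUT has a P-optimal proof system.
\end{enumerate}
\end{theorem}

A complete pair is hard for $\NP\cap\coNP$. So is the pair formed by a complete set for $\NP\cap\coNP$ and its complement. Hence $\hDisjNP$, $\hUP$, $\hNPcoNP$, and $\neg\hTFNP$ hold relative to $T_1$, whereas $\hDisjCoNP$, $\hNPcoNP$, and $\neg\hCON$ hold relative to $T_2$. The proof of Theorem~\ref{thm:main} relativizes, and tally oracles preserve its assumptions. We obtain the following classification.

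\begin{corollary}
Assume $\AVG$, $\HIT$, $\USAT$, and $\coNP\not\subseteq\NP/\poly$. Let $\mathsf A$ and $\mathsf B$ be conjectures from different branches. Then $\mathsf A\Rightarrow\mathsf B$ holds relative to every tally set if and only if $\mathsf B$ is $\hSAT$.
\end{corollary}

The organization of the proof into tasks follows \cite{dos20}. The use of single oracle entries to certify soundness comes from \cite{ck07,egi26}. A tally oracle cannot hide information from a machine, so we diagonalize with the help of arguments about selective sets \cite{ko83,hhn95,hnos96}.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
We treat both oracles together where possible. Cut the bit sequence of the oracle into blocks $z_1,z_2,\dots$ with $|z_\ell|=\ell$. A \emph{partial oracle} $v$ is a finite initial sequence of blocks, and $|v|$ is the number of its blocks. A computation $M_i^v(x)$ or $F_i^v(x)$ is \emph{definite} if $|x|^i+i\le|v|$. It is then the same relative to all extensions of $v$.

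Block $\ell$ lies in \emph{column} $e$ if $2^e$ is the largest power of two dividing $\ell$. So each column is an arithmetic progression. Odd columns hold formulas, and even columns hold flags.

\paragraph*{Formulas}
Let every word $z$ code a pair $(\varphi_0(z),\varphi_1(z))$ of formulas, with polynomial-time decoding. We use a padded encoding, so that a code of a given pair can be computed efficiently for each length above a polynomial bound. Each word $0^\ell$ codes the variable-free pair (true, false). Put
\begin{align*}
X_j&=\{z\mid\varphi_j(z)\text{ is satisfiable and }\varphi_{1-j}(z)\text{ is not}\},\qquad X=X_0\cup X_1,\\
Y&=\{z\mid\varphi_0(z)\text{ has at most one satisfying assignment}\}.
\end{align*}
We call $X$ and $Y$ \emph{promises}. Both contain all words $0^\ell$. A word $z$ \emph{overfills} $X$ if both its formulas are satisfiable, and it overfills $Y$ if $z\notin Y$. Overfilling is an NP property.

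A \emph{data rule} $(e,\ell_0,P)$, with $e$ odd and $P\in\{X,Y\}$, covers the blocks $\ell>\ell_0$ in column $e$. It demands that they belong to $P$.

\paragraph*{Flags}
We number the following predicates on partial oracles by natural numbers $c$, with efficient decoding. For unused numbers $c$, let $\Pi_c$ be false.
\begin{itemize}
\item For $T_1$, the number $c$ codes an index $i$ and a finite set $\mathcal E$ of data rules. $\Pi_c(v)$ says that all definite computations $M_i^v(x)$ accept, or some block of $v$ covered by a rule in $\mathcal E$ overfills the promise of that rule.
\item For $T_2$, the number $c$ codes an index $i$. $\Pi_c(v)$ says that all definite computations $F_i^v(x)$ output tautologies. For fixed $c$, this is a coNP property of $v$.
\end{itemize}
A block $z_\ell$ in column $2c$ is a \emph{flag}. It is \emph{raised} if $z_\ell\ne0^\ell$. It is \emph{legal} if it is not raised or $\Pi_c(z_1,\dots,z_{\ell-1})$ holds. A \emph{flag rule} $(c,\ell_0)$ demands that all blocks $\ell>\ell_0$ in column $2c$ are raised.

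\paragraph*{States}
A \emph{state} $S=(w,t)$ consists of a partial oracle $w$ and a finite set $t$ of rules, at most one per column. A partial oracle is \emph{$S$-valid} if it extends $w$, obeys the rules in $t$, and has only legal flags. We maintain the following invariant.
\begin{itemize}
\item[(I)] $w$ is $S$-valid, and if $(c,\ell_0)\in t$ is a flag rule, then $\Pi_c(v)$ holds for all $S$-valid $v$.
\end{itemize}
The \emph{default block} is $1^\ell$ in a column with a flag rule and $0^\ell$ elsewhere. By (I), an $S$-valid partial oracle stays $S$-valid when we append the default block. In a column with a data rule, we may instead append any word of the right length from the promise.

The construction changes a state only by replacing $w$ with an $S$-valid partial oracle or by adding a rule with $\ell_0=|w|$. Both operations can only shrink the set of valid partial oracles. So they preserve (I) for the existing rules.

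\paragraph*{Oracle construction}
We start with the empty state and treat the following tasks one after the other. A task with an additional index $r$ is treated after the corresponding task without $r$. After each task we append a default block to $w$.

The indices $a,b$ describe a \emph{candidate pair} $(C_0,C_1)$. For $T_1$ it is $(L(M_a),L(M_b))$, and for $T_2$ it consists of the complements of these sets.
\begin{itemize}
\item Task $\mathrm{flag}(i)$. Let $c$ code $i$ and, for $T_1$, the set $\mathcal E$ of all current data rules. If $\Pi_c(v)$ fails for some $S$-valid $v$, replace $w$ with $v$. Otherwise add the flag rule $(c,|w|)$, which preserves (I).\\
(meaning: make $M_i$ non-total or $F_i$ unsound, or else certify it from now on.)

\item Task $\mathrm{pair}(a,b)$. Suppose that, relative to some $S$-valid $v$, definite computations put a word into $C_0\cap C_1$. Then replace $w$ with $v$ and delete all tasks $\mathrm{pair}(a,b,r)$. Otherwise choose an odd column $e$ without a rule and add $(e,|w|,X)$.

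\item Task $\mathrm{pair}(a,b,r)$. Replace $w$ with an $S$-valid extension that has, for some $j\in\{0,1\}$, a new block $z_\ell\in X_j$ in column $e$ such that definite computations show $F_r(0^\ell)\notin C_j$.

\item Task $\mathrm{up}(a)$, only for $T_1$ and under $\USAT$. Suppose that, relative to some $S$-valid $v$, a definite computation of $M_a$ has two accepting paths. Then replace $w$ with $v$ and delete all tasks $\mathrm{up}(a,r)$. Otherwise choose an odd column $e$ without a rule and add $(e,|w|,Y)$.

\item Task $\mathrm{up}(a,r)$. Replace $w$ with an $S$-valid extension that has a new block $z_\ell$ in column $e$ such that, by definite computations, $M_a$ accepts $F_r(0^\ell)$ if and only if $\varphi_0(z_\ell)$ is unsatisfiable.
\end{itemize}

We have to show that the tasks with index $r$ can be carried out. Fix such a task and let $S=(w,t)$ be the current state. Let $S_0=(w_0,t_0)$ be the state just before the data rule for its column $e$ was added.

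Call a word $z$ \emph{eligible} if $\ell=|z|$ exceeds $|w|$ and lies in column $e$. Choose a polynomial $q$ with $q(\ell)\ge\ell$ such that $q(\ell)$ blocks make all computations mentioned in the task definite. For eligible $z$, let $v_z$ be the extension of $w$ to $q(\ell)$ blocks in which block $\ell$ is $z$ and all other new blocks are default blocks. The map $z\mapsto v_z$ is computable in polynomial time without an oracle. If $z$ satisfies the promise of column $e$, then $v_z$ is $S$-valid, and hence $S_0$-valid. For arbitrary eligible $z$, it still extends $w_0$ and obeys all rules in $t_0$.

\begin{claim}\label{cl:over}
In the construction of $T_1$, if an eligible $z$ overfills the promise of column $e$, then $v_z$ is $S_0$-valid.
\end{claim}
\begin{proof}
We show by induction that all flags are legal. The first $\ell-1$ blocks form an $S$-valid partial oracle, and block $\ell$ is not a flag. Each later raised flag belongs to a flag rule in $t$. If that rule is in $t_0$, then the flag is legal by (I) for $S_0$, since the preceding blocks are $S_0$-valid by induction. Otherwise the rule was added after the data rule for column $e$. Its set $\mathcal E$ therefore contains that data rule, and its predicate holds because $z$ overfills the promise.
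\end{proof}

\begin{claim}\label{cl:pair}
The task $\mathrm{pair}(a,b,r)$ can be carried out.
\end{claim}
\begin{proof}
Let $G_j$ be the set of eligible $z$ such that $F_r(0^{|z|})\in C_j$ relative to $v_z$. Assume that the task cannot be carried out. Then every eligible $z\in X_j$ is in $G_j$. Moreover, if $v_z$ is $S_0$-valid, then $z\notin G_0\cap G_1$, since otherwise $\mathrm{pair}(a,b)$ would have deleted the present task.

\emph{The oracle $T_1$.} Here $G_0,G_1\in\NP$. Given $n$, code all pairs of formulas of length at most $n$ at one eligible length that is polynomial in $n$. Say that $\varphi$ \emph{beats} $\psi$ if the code of $(\varphi,\psi)$ is in $G_0$ and the code of $(\psi,\varphi)$ is in $G_1$. This is an NP relation. Every satisfiable formula beats every unsatisfiable one. By Claim~\ref{cl:over}, no two satisfiable formulas, equal or not, beat each other.

Hence every non-empty set of satisfiable formulas has a member that beats at most half of the set. Start with all satisfiable formulas of length at most $n$. Choose such a member, keep only the formulas that it beats, and repeat. After $O(n)$ steps nothing is left. A formula of length at most $n$ is now unsatisfiable if and only if all chosen formulas beat it. So $\coNP\subseteq\NP/\poly$, a contradiction.

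\emph{The oracle $T_2$.} Here $G_0,G_1\in\coNP$. Let $Z$ be the set of eligible $z$ for which $v_z$ has an illegal flag. The raised flags beyond $w$ refer to finitely many coNP predicates, so $Z\in\NP$. Also $Z\cap X=\emptyset$. For $j\in\{0,1\}$ define the NP set
\[
N_j=Z\cup\{z\mid z\text{ is eligible and }z\notin G_{1-j}\}.
\]
If $z$ is eligible and not in $Z$, then $v_z$ is $S_0$-valid. Thus every eligible word is in $N_0\cup N_1$. Furthermore, $N_j\cap X_{1-j}=\emptyset$. So if $z\in N_j$ and at least one formula of $z$ is satisfiable, then $\varphi_j(z)$ is satisfiable.

Consider the following nondeterministic procedure. Given a formula, substitute $0$ and $1$ for its first variable, and compute an eligible code $z$ of the resulting pair. Guess $j$, verify $z\in N_j$, and continue with $\varphi_j(z)$. Some path eliminates all variables, and every such path preserves both satisfiability and unsatisfiability. Accepting when the final formula is false shows $\NP=\coNP$, a contradiction.
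\end{proof}

\begin{claim}
The task $\mathrm{up}(a,r)$ can be carried out.
\end{claim}
\begin{proof}
Let $G$ be the set of eligible $z$ such that $M_a$ accepts $F_r(0^{|z|})$ relative to $v_z$. Every eligible word is in $Y$ or overfills $Y$. By Claim~\ref{cl:over}, all $v_z$ are therefore $S_0$-valid. Since $\mathrm{up}(a)$ did not delete the present task, each of these computations has at most one accepting path. So $G\in\UP$. If the task could not be carried out, then an eligible $z\in Y$ would be in $G$ exactly if $\varphi_0(z)$ is satisfiable. Mapping $\varphi$ to an eligible code of $(\varphi,\text{false})$ would then refute $\USAT$.
\end{proof}

So the construction defines a tally set $T$. All its flags are legal, and it obeys all rules that were ever added. For a data rule $(e,\ell_0,P)$, consider the set
\[
\{0^\ell\mid\ell>\ell_0\text{ lies in column $e$ and }\varphi_0(z_\ell)\text{ is satisfiable}\}.
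\]
It is in $\NP^T\cap\coNP^T$ if $P=X$, and in $\UP^T$ if $P=Y$. The tasks with index $r$ ensure that no $F_r^T$ reduces it to the candidate for which the rule was added. Every disjoint candidate pair receives such a rule, as does every unambiguous machine when the $\mathrm{up}$ tasks are included. This proves the assertions about hard pairs and about UP.

\begin{claim}
Relative to $T=T_1$, TFNP has a complete problem.
\end{claim}
\begin{proof}
Call $\pair{0^c,0^\ell,x}$ \emph{proper} if $c$ codes some $(i,\mathcal E)$, block $\ell$ is a raised flag in column $2c$, and $|x|^i+i<\ell$. A solution of a proper instance is an accepting path of $M_i^T(x)$, or a witness that one of the first $\ell-1$ blocks overfills the promise of a rule in $\mathcal E$ that covers it. All other instances have the empty word as solution. This problem is total because all flags are legal. So it is in $\mathrm{TFNP}^T$.

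Given any problem in $\mathrm{TFNP}^T$, let $M_i$ be a machine that guesses and checks a solution. As $M_i^T$ accepts every input, $\mathrm{flag}(i)$ added a flag rule $(c,\ell_0)$. Map $x$ to $\pair{0^c,0^\ell,x}$, where $\ell$ is the least number in column $2c$ above $\ell_0$ and $|x|^i+i$. This instance is proper and has polynomial length. Since $T$ obeys the rules in $\mathcal E$, its solutions are accepting paths of $M_i^T(x)$. Each of them yields a solution for $x$.
\end{proof}

\begin{claim}
Relative to $T=T_2$, TAUT has a P-optimal proof system.
\end{claim}
\begin{proof}
Let $g(\pair{0^c,0^\ell,x})=F_i^T(x)$ if $c$ codes $i$, block $\ell$ is a raised flag in column $2c$, and $|x|^i+i<\ell$. Let $g$ map all other words to a fixed tautology. As all flags are legal, $g$ outputs only tautologies. If $F_i^T$ is a proof system for TAUT, then $\mathrm{flag}(i)$ added a flag rule, and the map from the preceding proof translates $F_i^T$-proofs into $g$-proofs. So $g$ has range TAUT and is P-optimal relative to $T$.
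\end{proof}

This completes the proof of Theorem~\ref{thm:sep}.
\end{proof}

\section{Almost All Tally Oracles}\label{sec:random}

In this section the bits of the tally set $T$ are independent and uniform.

\begin{theorem}\label{thm:random}
Assume $\NAVG$. Then, with probability $1$, both $\hDisjNP$ and $\hDisjCoNP$ hold relative to $T$.
\end{theorem}

\begin{corollary}
Assume $\NAVG$. Then, with probability $1$, the conjectures $\hCONN$, $\hCON$, $\hTFNP$, and $\hSAT$ hold relative to $T$.
\end{corollary}

Fix $L$ and $\gamma$ as in $\NAVG$. Call $n$ \emph{$c$-hard} if every nondeterministic circuit of size at most $n^c$ differs from $\overline L$ on at least $\gamma2^n$ words of length $n$. The constant circuits show that, for large $n$, the density of $L$ in $\Sigma^n$ lies in $[\gamma,1-\gamma]$. For $b\in\{0,1\}$, let $\mu_b$ be the uniform distribution on $\{x\in\Sigma^n\mid L(x)=b\}$.

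\begin{lemma}\label{lem:flip}
There is $n_0$ such that the following holds whenever $n\ge n_0$ is $(c+2)$-hard, $b\in\{0,1\}$, and $k>36/\gamma$. Let $D$ be a nondeterministic circuit of size at most $n^c$ with inputs $x_1,\dots,x_k\in\Sigma^n$ and $y$. Draw all inputs independently, $y$ from an arbitrary fixed distribution. Let $Z$ be the event that $D$ accepts if $b=0$, and the event that $D$ rejects if $b=1$.

Suppose that $\Pr[Z]\ge1/3$ when all $x_j$ are drawn from $\mu_b$. Then $\Pr[Z]\ge\gamma/8$ when one uniformly chosen $x_j$ is drawn from $\mu_{1-b}$ instead.
\end{lemma}
\begin{proof}
Let $q_j(x)$ be the probability of $Z$ when $x_j$ is set to $x$ and the other $x_i$ are drawn from $\mu_b$. Let $q=(q_1+\dots+q_k)/k$.

When all $x_j$ are drawn from $\mu_b$, the variables $q_j(x_j)-\Pr[Z]$ are projections of the centered indicator of $Z$ onto mutually orthogonal subspaces. Hence their variances add up to at most $1/4$. By convexity, $q$ has variance at most $1/(4k)$ under $\mu_b$. Its mean is at least $1/3$, so Chebyshev's inequality gives $\mu_b[q<1/4]\le36/k<\gamma$.

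Suppose that the conclusion fails. Then Markov's inequality gives $\mu_{1-b}[q>1/8]<\gamma$. By Hoeffding's inequality, we can fix $O(n)$ samples of the position $j$ and of the other inputs whose empirical frequency $\tilde q$ of $Z$ satisfies $|\tilde q(x)-q(x)|<1/16$ for all $x\in\Sigma^n$. Thus, with fewer than $\gamma2^n$ exceptions, $\tilde q(x)>3/16$ if $L(x)=b$, and $\tilde q(x)<3/16$ otherwise.

If $b=0$, accept $x$ when more than $3/16$ of the sampled copies of $D$ accept. If $b=1$, accept $x$ when more than $13/16$ of them accept. In both cases we obtain a nondeterministic circuit of size $O(n^{c+1})$, with an absolute implied constant, that differs from $\overline L$ on fewer than $\gamma2^n$ words. This contradicts $(c+2)$-hardness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Fix two nondeterministic polynomial-time oracle machines and $b\in\{0,1\}$. If $b=1$, let $C_0^T$ and $C_1^T$ be the sets they accept. If $b=0$, let $C_0^T$ and $C_1^T$ be the complements of these sets. Let $\mathcal C$ be the Borel set of all $T$ relative to which $(C_0^T,C_1^T)$ is a complete disjoint NP-pair (if $b=1$) or coNP-pair (if $b=0$). There are countably many such choices, so it suffices to show that $\mathcal C$ has measure $0$.

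Assume otherwise. By the Lebesgue density theorem, there is a word $w$ such that $\mathcal C$ has probability at least $9/10$, given that $T$ begins with $w$. From now on, all probabilities are conditioned on this event.

\paragraph*{Preview of the construction}
We define a test pair from instances of $L$ that are read off the oracle. In each round the test pair takes a small risk of losing its disjointness, and we repeat this until the current reduction makes an error. By Lemma~\ref{lem:flip}, a reduction can avoid errors only by passing a third of the risk on to $(C_0^T,C_1^T)$. Since that pair is disjoint with high probability, the total risk stays small.

\paragraph*{The test pair}
Choose an integer $k_*>36/\gamma$ so large that
\begin{equation}\label{eq:budget}
\sum_{k\in\{k_*,\,2k_*,\,4k_*,\,\dots\}}\Big(\frac{8}{\gamma^2k}+(1-\gamma)^{2k}\Big)\le\frac1{10}.
\end{equation}
There is a constant $d$ with the following property. For all $r\ge1$ and $n\ge2$, the computation of either fixed machine on $F_r^T(0^n)$ is simulated by a nondeterministic circuit of size at most $n^{dr}$, whose input is an initial segment of $T$ of length at least $n^3$.

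Let $n_1\ge\max(|w|,n_0)$ be sufficiently large and let $n_{i+1}=2^{2^{n_i}}$. We keep two counters, initially $r=1$ and $k=k_*$. In round $i$, let $n=n_i$. The $2kn$ bits of $T$ after its first $n$ bits form two groups, numbered $0$ and $1$, of $k$ words of length $n$ each. A group is \emph{pure} if $L(x)=b$ for all its words $x$. For $j\in\{0,1\}$, let $G_j$ be the event $F_r^T(0^n)\in C_j^T$. The round
\begin{itemize}
\item has a \emph{clash} if both groups are pure,
\item has an \emph{overlap} if both $G_0$ and $G_1$ hold,
\item has an \emph{error} if, for some $j$, group $j$ is pure and $G_j$ fails,
\item is \emph{soft} if $n$ is not $(dr+2)$-hard.
\end{itemize}
After a round with an error, increase $r$ by one. After a round that has an error or is soft, double $k$. Define
\[
U_j^T=\{0^{n_i}\mid\text{group $j$ of round $i$ is pure}\}\qquad\text{for }j\in\{0,1\}.
\]

In round $i$ we have $r\le i\le\log n_i$ and $k\le k_*2^i\le n_i$. So the outcome of the round depends only on the first $n_{i+1}$ bits of $T$. Exhaustive search computes it, including softness, in time $2^{n_i^{O(\log n_i)}}$, which is at most $n_{i+1}$ for large $n_1$. Consequently, the counters for round $i$ can be computed from the first $n_i$ bits of $T$ in time polynomial in $n_i$. The sets $U_0^T$ and $U_1^T$ are therefore in $\NP^T$ if $b=1$, and in $\coNP^T$ if $b=0$.

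Write $\Pr_i$ for probability conditioned on the first $n_i$ bits of $T$. These bits determine the counters for round $i$ and whether it is soft. Let $p\in[\gamma,1-\gamma]$ be the fraction of words $x\in\Sigma^{n_i}$ with $L(x)=b$. Then $\Pr_i[\text{clash}]=p^{2k}$.

\begin{claim}\label{cl:round}
If round $i$ is not soft, then
\[
\Pr\nolimits_i[\textup{clash}]\;\le\;3\Pr\nolimits_i[\textup{overlap}]+\frac{8}{\gamma^2k}\Pr\nolimits_i[\textup{error}].
\]
\end{claim}
\begin{proof}
If $\Pr_i[\neg G_j\mid\text{clash}]<1/3$ for both $j$, then $\Pr_i[\text{overlap}]\ge\Pr_i[\text{clash}]/3$, and we are done.

Otherwise fix $j$ with $\Pr_i[\neg G_j\mid\text{clash}]\ge1/3$. Apply Lemma~\ref{lem:flip} with $c=dr$ and $Z=\neg G_j$. Here $x_1,\dots,x_k$ are the words of group $1-j$. The input $y$ consists of group $j$, conditioned to be pure, and the later bits of $T$.

Let $B$ be the event that group $j$ is pure and exactly one word $x$ of group $1-j$ has $L(x)\ne b$. The lemma gives $\Pr_i[\neg G_j\mid B]\ge\gamma/8$. Moreover, $\Pr_i[B]=kp^{2k-1}(1-p)\ge\gamma kp^{2k}$. Since $B\wedge\neg G_j$ is an error, $\Pr_i[\text{error}]\ge\gamma^2kp^{2k}/8$.
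\end{proof}

\begin{claim}\label{cl:noclash}
With probability at least $1/2$, we have $T\in\mathcal C$ and no round has a clash.
\end{claim}
\begin{proof}
Let $I_i$ indicate that no round before $i$ has an overlap, and let $k_i$ be the value of $k$ in round $i$. Both are determined by the first $n_i$ bits. The probability that some round $i$ with $I_i=1$ has a clash is at most $\sum_i\mathbb E\big[I_i\Pr_i[\text{clash}]\big]$. By Claim~\ref{cl:round}, this is at most
\[
3\sum_i\mathbb E\big[I_i\Pr\nolimits_i[\text{overlap}]\big]
+\mathbb E\Big[\sum_{i\text{ has an error}}\frac{8}{\gamma^2k_i}+\sum_{i\text{ is soft}}(1-\gamma)^{2k_i}\Big].
\]
The first sum is the probability that an overlap ever occurs. For $T\in\mathcal C$ there is no overlap, so this probability is at most $1/10$. For each value of $k$, at most one round has an error or is soft. So the last expectation is at most $1/10$ by (\ref{eq:budget}). Hence the probability that $T\in\mathcal C$ and some round has a clash is at most $4/10$. The claim follows from $\Pr[\mathcal C]\ge9/10$.
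\end{proof}

\begin{claim}\label{cl:errors}
For almost all $T\in\mathcal C$, infinitely many rounds have an error.
\end{claim}
\begin{proof}
Consider the event that there are only finitely many errors. On this event, $r$ is eventually constant. By $\NAVG$, only finitely many rounds are soft, so $k$ is eventually constant as well. We have $\Pr_i[\text{clash}]\ge\gamma^{2k}$. So by Claim~\ref{cl:round}, $\Pr_i[\text{overlap or error}]$ is eventually bounded away from $0$.

By L\'evy's conditional Borel--Cantelli lemma, almost surely on this event infinitely many rounds have an overlap or an error. As there are only finitely many errors, an overlap occurs, and $T\notin\mathcal C$.
\end{proof}

By Claims~\ref{cl:noclash} and~\ref{cl:errors}, some $T\in\mathcal C$ has no clash and infinitely many errors. Then $(U_0^T,U_1^T)$ is disjoint. For every $r$, an error occurs while the first counter has the value $r$. So no $F_r^T$ reduces $(U_0^T,U_1^T)$ to $(C_0^T,C_1^T)$. This contradicts $T\in\mathcal C$ and completes the proof of Theorem~\ref{thm:random}.
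\end{proof}

\end{document}
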